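\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Cr}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\uin}{u^{\mathrm{in}}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{On a cross-diffusion model with size exclusion and arbitrary integrable interaction: existence and convergence to equilibrium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper concerns a degenerate cross-diffusion system with size exclusion and nonlocal interaction. Berendsen, Burger and Pietschmann constructed weak solutions for radially decreasing $W^{1,1}$ kernels that are no more singular than the Coulomb kernel. We show that symmetry and local integrability of the kernel suffice, for any number of species and arbitrary diffusivities, and that no confinement is needed on the whole space. The kernel may also contain a Dirac mass as long as the local free energy stays convex. Moreover, for integrable kernels on bounded domains our solutions converge to a single stationary state at an algebraic or faster rate, also in the regime of phase separation. Under the original assumptions this holds for every weak solution. The proofs rest on a change of variables that removes the drift from the dissipation and on a reduction of the energy to an analytic function of finitely many variables.
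\end{abstract}

\section{Introduction}
Particles that attract each other over long distances but compete for space locally form clusters, and several species of such particles may in addition sort into separate phases. For two species with densities $r$, $b$ and total density $\rho=r+b\le1$, Berendsen, Burger and Pietschmann \cite{BBP} described these effects by the system
\begin{equation}\label{eq:rb}
\begin{aligned}
\partial_t r&=\nabla\cdot\big(\eps(1-\rho)\nabla r+\eps r\nabla\rho+r(1-\rho)\nabla(c_{11}K*r-K*b+V)\big),\\
\partial_t b&=D\,\nabla\cdot\big(\eps(1-\rho)\nabla b+\eps b\nabla\rho+b(1-\rho)\nabla(c_{22}K*b-K*r+V)\big),
\end{aligned}
\end{equation}
where $\eps,D>0$ and $c_{ii}\le0$. Their main result \cite[Theorems 4.1 and 4.4]{BBP} is the existence of weak solutions, on a bounded Lipschitz domain with no-flux conditions and on $\R^N$. It assumes that $K\in W^{1,1}_{loc}$ is radially non-increasing and at most as singular as the Coulomb kernel, that $V$ is locally Lipschitz and grows at least quadratically, and that initially $r,b>0$ and $\rho<1$ almost everywhere. Convergence to stationary states is stated as an expectation in \cite[Section 5.2]{BBP}.

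The energy of \eqref{eq:rb} on a bounded domain is finite for every locally integrable kernel. We shall see that this is also enough for existence and for convergence. We consider $n\ge1$ species, whose densities $u=(u_1,\dots,u_n)$ take values in the simplex
\[
S=\Big\{u\in\R^n:\ u_1,\dots,u_n\ge0,\ u_0:=1-\sum_{i=1}^nu_i\ge0\Big\}.
\]
The index $0$ is used in this way for every element of $S$. The system reads
\begin{equation}\label{eq:sys}
\partial_tu_i=\nabla\cdot J_i,\qquad J_i=D_i\,(u_0\nabla u_i-u_i\nabla u_0+u_0u_i\nabla\Phi_i),\qquad i=1,\dots,n,
\end{equation}
with $D_i>0$, no flux through $\partial\Omega$, and
\[
\Phi=Au+\vp[u],\qquad \vp[u](x)=\int_\Omega W(x-y)u(y)\,dy+V(x).
\]
Here $W$ is a matrix of kernels, $V$ is a vector of potentials, and the constant matrix $A$ represents a Dirac part of the interaction. The associated energy is
\begin{equation}\label{eq:E}
E(u)=\int_\Omega f(u)+\tfrac12u\cdot(W*u)+V\cdot u\,dx,\quad f(u)=h(u)+\tfrac12u\cdot Au,\quad h(u)=\sum_{i=0}^nu_i\log u_i .
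\end{equation}
System \eqref{eq:rb} is the case $n=2$, $A=0$, $D_1=\eps$, $D_2=\eps D$, $W=\eps^{-1}K\left(\begin{smallmatrix}c_{11}&-1\\-1&c_{22}\end{smallmatrix}\right)$, with both potentials equal to $V/\eps$. Our results are the following.
\begin{itemize}
\item Global weak solutions exist for every symmetric $W\in L^1_{loc}$, every bounded $V$ and all data with values in $S$ (Theorem \ref{thm:ex}). No derivative, sign, monotonicity or smallness of $W$ is required. On $\R^N$ we add only growth and moment conditions, and $V=0$ is allowed (Theorem \ref{thm:RN}).
\item On bounded domains, existence extends to all symmetric finite measures whose Fourier transform has a limit $A$ at infinity for which $f$ is convex (Corollary \ref{cor:meas}). In the solution class of \cite{BBP}, existence fails for a single species as soon as this convexity is lost (Proposition \ref{prop:non}).
\item The solutions of Theorem \ref{thm:ex} converge to a single stationary state, with a rate (Theorem \ref{thm:conv}). In the bounded setting of \cite{BBP} this is true for every weak solution and every $\eps>0$ (Corollary \ref{cor:all}), which confirms the expectation formulated there.
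\end{itemize}
For rough kernels $\nabla\Phi$ need not be a function, so the flux has to be rewritten. Our formulation agrees with that of \cite{BBP} for their kernels, and in the interior of $\Omega$ it reduces to the original one for all radially decreasing kernels (Proposition \ref{prop:radial}).

\subsection{Connection to earlier work}
The existence theory for \eqref{eq:sys} goes back to \cite{BDPS} and to the boundedness-by-entropy method \cite{Ju}. Zamponi and J\"ungel \cite{ZJ} treated $n$ species with a convex local interaction, and electrostatic drifts were included in \cite{GJ,CHM}. All results with drift that we know of require $\nabla\Phi\in L^2$. For rough $W$ such a bound would have to come from a bound on $\nabla u$, which the entropy does not provide, since the mobility $u_0u_i$ vanishes in saturated regions. For rough kernels in systems without size exclusion see \cite{CSS,JNS}.

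The convergence results for \eqref{eq:sys} known to us concern convex energies. The system without drift is covered by \cite{HB,CJLL}, and a finite volume scheme with electrostatic drift by \cite{CHM}. Chen, J\"ungel, Lin and Liu \cite{CJLL} point out that already a given potential obstructs their estimates. For nonconvex nonlocal energies, \L ojasiewicz--Simon inequalities were established in \cite{FIP,GG}. They were used to prove convergence for a single species in \cite{LP}, and for several species with a mobility that makes the diffusion linear in \cite{Gr}. These convergence proofs first show that the densities stay away from $\partial S$. We do not use such a separation.

Our basic tool is a normalized version of the Slotboom variables $u_ie^{\Phi_i}/u_0$, which appear for this flux in \cite{CJLL,CHM}. After the normalization the dissipation controls the same quantities as in the case without drift, with constants that depend only on $\sup|\Phi|$. We take the weighted Sobolev class and the time discretization in entropy variables from \cite{BDPS,Ju,ZJ,BBP}, and the idea of applying functional inequalities to products with the density of vacancies from \cite{CJLL}. The convergence argument is that of \L ojasiewicz and Simon \cite{Lo,Si}, and our commutator estimates are modelled on \cite{DL}.

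\subsection{Organization of the paper}
Section \ref{sec:energy} deals with the energy and proves the inequalities that relate it to its dissipation. Section \ref{sec:transient} contains the existence results and the counterexample. The large time behaviour is the subject of Section \ref{sec:large}, and Section \ref{sec:outlook} lists the questions that we leave open.

\section{The Energy Functional and its Dissipation}\label{sec:energy}
Unless stated otherwise, $\Omega\subset\R^N$ is a bounded connected Lipschitz domain and the following conditions hold, with $S^\circ$ denoting the interior of $S$.
\begin{itemize}
\item[\textbf{(K)}] $W\in L^1_{loc}(\R^N;\R^{n\times n})$ and $W(-x)=W(x)^T$.
\item[\textbf{(V)}] $V\in L^\infty_{loc}(\R^N;\R^n)$.
\item[\textbf{(A)}] $A$ is symmetric and $f''\ge\kappa\,\mathrm{Id}$ on $S^\circ$ for some $\kappa>0$.
\end{itemize}
Since $h''\ge\mathrm{Id}$, condition \textbf{(A)} holds for $A=0$. For $n=1$ it means $A>-4$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2$, $\|\cdot\|_*$ for the norm of $H^1(\Omega)'$, and $f(u|\tilde u)=f(u)-f(\tilde u)-f'(\tilde u)\cdot(u-\tilde u)$.

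\subsection{Normalized Slotboom variables}
For $p\in\R^n$ and $y\in S$ put
\[
Z(p,y)=y_0+\sum_{j=1}^ny_je^{p_j},\qquad (T_py)_i=\frac{y_ie^{p_i}}{Z(p,y)},\quad i=1,\dots,n.
\]
Then $T_p$ maps $S$ smoothly onto itself, $(T_py)_0=y_0/Z$, $T_pT_q=T_{p+q}$, and $h'(T_py)=h'(y)+p$ on $S^\circ$. Given $u\in S$ and $\vp\in\R^n$, we define
\begin{equation}\label{eq:v}
\Phi=Au+\vp,\qquad Z=Z(\Phi,u),\qquad v=T_\Phi u,\qquad s=\sqrt{v_0},\qquad \sigma=\sqrt{u_0}=sZ^{1/2}.
\end{equation}
For $u\in S^\circ$ this means $h'(v)=f'(u)+\vp$.

\begin{lemma}\label{lem:alg}
\begin{itemize}
\item[(a)] The map $f':S^\circ\to\R^n$ is a real analytic diffeomorphism. Its inverse $U$ has Lipschitz constant at most $1/\kappa$.
\item[(b)] For $\vp,\tilde\vp$ in a bounded set and $u,\tilde u\in S$ we have $C^{-1}u_i\le v_i\le Cu_i$ for $i=0,\dots,n$, and $|u-\tilde u|\le C(|v-\tilde v|+|\vp-\tilde\vp|)$.
\item[(c)] For $u\in S$ and $\tilde u\in S^\circ$ we have $f(u|\tilde u)\ge\frac\kappa2|u-\tilde u|^2$. If $\tilde u$ stays in a compact subset of $S^\circ$, then also $f(u|\tilde u)\le C|u-\tilde u|^2$.
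\end{itemize}
\end{lemma}
\begin{proof}
The slope of $f$ is infinite on $\partial S$. Hence $p\cdot y-f(y)$ has a unique maximum point, which lies in $S^\circ$, and (a) follows from \textbf{(A)}.

The first claim in (b) is clear. For the second let $\Lambda(u)=T_{Au}u$. On $S^\circ$ this is the diffeomorphism $(h')^{-1}\circ f'$. With $p=Au$ we have $h''(\Lambda(u))\Lambda'(u)=f''(u)$ and $h''(\Lambda(u))T_p'(u)=h''(u)$, so that
\[
\Lambda'(u)^{-1}=\big(\mathrm{Id}-f''(u)^{-1}A\big)\,T_p'(u)^{-1}.
\]
This matrix is bounded. As $S^\circ$ is convex, $|u-\tilde u|\le C|\Lambda(u)-\Lambda(\tilde u)|$ on $S^\circ$, and by continuity on $S$. It remains to note that $\Lambda(u)=T_{-\vp}v$.

Part (c) follows from \textbf{(A)} and $\sum_{i=0}^nu_i\log(u_i/\tilde u_i)\le\sum_{i=0}^n(u_i-\tilde u_i)^2/\tilde u_i$.
\end{proof}

Now let $u$ and $\vp$ be bounded measurable functions on a bounded open set $O$. If they are smooth, then $u_0=Zv_0$ and $u_ie^{\Phi_i}=Zv_i$ give
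\[
u_0\nabla u_i-u_i\nabla u_0+u_0u_i\nabla\Phi_i=e^{-\Phi_i}Z^2\,(v_0\nabla v_i-v_i\nabla v_0).
\]
No derivative of $\Phi$ appears on the right. Whenever $s,sv\in H^1(O)$, we therefore define the flux and the dissipation by
\begin{equation}\label{eq:J}
J_i=D_ie^{-\Phi_i}Z^2\,s\,q_i,\qquad q_i=\nabla(sv_i)-3v_i\nabla s,\qquad I_O(u,\vp)=\sum_{i=1}^n\int_O\frac{|J_i|^2}{D_iu_0u_i}\,dx .
\end{equation}
Note that $q_i=0$ almost everywhere on $\{u_0u_i=0\}$, where we set the integrand to zero. If $s$ or $sv$ is not in $H^1(O)$, we put $I_O=\infty$. We abbreviate $I(u)=I_\Omega(u,\vp[u])$.

The $i$-th integrand in \eqref{eq:J} equals $D_ie^{-\Phi_i}Z^2|q_i|^2/v_i\ge c|q_i|^2$. Moreover, $\sum_{i=1}^nv_i=1-s^2$ implies $\sum_iq_i=-2\nabla s$. This proves the basic estimate
\begin{equation}\label{eq:coerc}
\int_O|\nabla s|^2+|\nabla(sv)|^2+|J|^2\,dx\le C\,I_O(u,\vp),
\end{equation}
in which $C$ depends only on the $D_i$ and on $\sup|\Phi|$. The next two lemmas compare \eqref{eq:J} with the original flux.

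\begin{lemma}\label{lem:chain}
Let $\zeta\in H^1(O)$ be bounded and nonnegative, let $y$ be bounded and vector valued with $\zeta y\in H^1(O)$, and write $\zeta\nabla y:=\nabla(\zeta y)-y\nabla\zeta$. If $\Psi$ is Lipschitz, then $\zeta\Psi(y)\in H^1(O)$ and $\|\nabla(\zeta\Psi(y))\|\le C(\|\nabla\zeta\|+\|\nabla(\zeta y)\|)$. If $\Psi$ is $C^1$, then $\zeta\nabla\Psi(y)=\Psi'(y)\,\zeta\nabla y$.
\end{lemma}
\begin{proof}
The functions $y^\delta=\zeta y/(\zeta+\delta)$ lie in $H^1(O)$, and $\zeta\nabla y^\delta=\frac{\zeta}{\zeta+\delta}(\nabla(\zeta y)-y^\delta\nabla\zeta)$. This is bounded by $C(|\nabla\zeta|+|\nabla(\zeta y)|)$ and tends to $\zeta\nabla y$ almost everywhere, because $\nabla\zeta$ and $\nabla(\zeta y)$ vanish almost everywhere on $\{\zeta=0\}$. Apply the usual chain rule to $\zeta\Psi(y^\delta)$ and let $\delta\to0$.
\end{proof}

\begin{lemma}\label{lem:same}
We have $s,sv,s\vp\in H^1(O)$ if and only if $\sigma,\sigma u,\sigma\vp\in H^1(O)$, with comparable norms. In this case
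\begin{equation}\label{eq:Jold}
J_i=D_i\,\sigma\,\big(\sigma\nabla u_i-2u_i\nabla\sigma+u_i\,\sigma\nabla\Phi_i\big).
\end{equation}
\end{lemma}
\begin{proof}
The quantities $v$ and $Z^{-1/2}$ are smooth functions of $(u,\vp)$. By Lemma \ref{lem:alg}(b), $u$ and $Z^{1/2}$ are Lipschitz functions of $(v,\vp)$. Apply Lemma \ref{lem:chain} with $(\zeta,y)=(\sigma,(u,\vp))$ and with $(\zeta,y)=(s,(v,\vp))$. Its chain rule also justifies the computation preceding \eqref{eq:J}.
\end{proof}

\subsection{Reduction to finitely many variables}
Let $\W u=W*u$ on $\Omega$, with $u$ extended by zero.

\begin{lemma}\label{lem:split}
There are vector valued polynomials $\pi_1,\dots,\pi_d$ and a symmetric matrix $Q$ such that, with $Lu=(\langle\pi_a,u\rangle)_{a=1}^d$,
\[
\W=\W_0+L^*QL,
\]
where $\W_0$ is symmetric and has norm at most $\kappa/2$ on $L^2$ and on $L^\infty$. Moreover, $\W$ is compact on $L^2$.
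\end{lemma}
\begin{proof}
Approximate $W$ in $L^1(\Omega-\Omega)$ by a polynomial $P$ with $P(-x)=P(x)^T$. The operator $u\mapsto P*u$ is symmetric, and its range lies in a finite dimensional space of polynomials. Let $(\pi_a)$ be an orthonormal basis of this space. By Young's inequality, the remainder has arbitrarily small norm.
\end{proof}

In particular, $E$ is bounded and weakly lower semicontinuous on $L^\infty(\Omega;S)$. If $\tilde u$ has values in $S^\circ$ and $\tilde\xi=f'(\tilde u)+\vp[\tilde u]\in L^2$, then Lemma \ref{lem:alg}(c) and $|Ly|\le C\|y\|_*$ give
\begin{equation}\label{eq:semi}
E(u)-E(\tilde u)-\langle\tilde\xi,u-\tilde u\rangle\ge\tfrac\kappa4\|u-\tilde u\|^2-C\|u-\tilde u\|_*^2 .
\end{equation}
We fix a mean value $m\in S^\circ$ and set
\[
\A=\Big\{u\in L^\infty(\Omega;S):\ \int_\Omega u\,dx=m|\Omega|\Big\}.
\]
We call $u\in\A$ a \emph{stationary state} if $u=U(\lambda-\vp[u])$ for some $\lambda\in\R^n$, that is, if $f'(u)+\vp[u]$ is constant. Then $u$ stays in a compact subset of $S^\circ$, $v$ is constant and $J=0$. For $z=(\ell,\lambda)\in\R^d\times\R^n$ let
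\[
E_z(y)=\int_\Omega f(y)+V\cdot y-\lambda\cdot(y-m)\,dx+\tfrac12\langle y,\W_0y\rangle+Q\ell\cdot\big(Ly-\tfrac12\ell\big),\qquad g(z)=\inf_{L^\infty(\Omega;S)}E_z .
\]
If $u\in\A$ and $z=(Lu,\lambda)$, then $E_z(u)=E(u)$.

\begin{lemma}\label{lem:g}
The function $g$ is real analytic. For $u\in\A$ and $z=(Lu,\lambda)$ we have
\[
|g'(z)|^2\le C\,(E(u)-g(z)).
\]
If $E(u)=g(z)$, then $u$ is a stationary state.
\end{lemma}
\begin{proof}
The map $y\mapsto U(\lambda-V-L^*Q\ell-\W_0y)$ is a contraction of $L^\infty(\Omega;\R^n)$ with constant $\frac12$, and it is analytic in $(z,y)$. By the implicit function theorem its fixed point $y_z$ depends analytically on $z$. The values of $y_z$ lie in a compact subset of $S^\circ$, locally uniformly in $z$, so $z\mapsto E_z(y_z)$ is analytic. The fixed point equation is the Euler--Lagrange equation of $E_z$. Hence, for $y\in L^\infty(\Omega;S)$,
\[
E_z(y)-E_z(y_z)=\int_\Omega f(y|y_z)\,dx+\tfrac12\langle y-y_z,\W_0(y-y_z)\rangle\ge\tfrac\kappa4\|y-y_z\|^2 .
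\]
Thus $g(z)=E_z(y_z)$ and $g'(z)=\big(Q(Ly_z-\ell),\int_\Omega(m-y_z)\,dx\big)$. For $\ell=Lu$ this gives $|g'(z)|\le C\|u-y_z\|$, and we take $y=u$ above. If $E(u)=g(z)$, then $u=y_z=U(\lambda-\vp[u])$.
\end{proof}

\subsection{Energy--dissipation inequalities}
\begin{prop}\label{prop:gap}
There are a closed ball $B\subset\R^n$ and a constant $C$ such that the weakly continuous functional $R(u)=\max_{\lambda\in B}g(Lu,\lambda)$ satisfies
\[
0\le E(u)-R(u)\le C\,I(u)\qquad\text{for all }u\in\A .
\]
\end{prop}
\begin{proof}
The lower bound holds by the definition of $g$. Let $I(u)<\infty$ and denote mean values by a bar. Since $\vp[u]$ is uniformly bounded, $\bar v_i\ge m_i/C$ for $i=0,\dots,n$. So $\lambda=h'(\bar v)$ lies in a fixed ball $B$, and $\bar s\ge\bar v_0\ge m_0/C$. We apply Poincar\'e's inequality to both terms on the right of
\[
\bar s\,v-\overline{sv}=(\bar s-s)\,v+(sv-\overline{sv}).
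\]
By \eqref{eq:coerc}, $v$ is within distance $C\sqrt{I(u)}$ of a constant in $L^2$, so that $\|v-\bar v\|^2\le CI(u)$.

Let $\hat u=U(\lambda-\vp[u])$. It takes values in a fixed compact subset of $S^\circ$, and \eqref{eq:v} assigns the constant $\bar v$ to the pair $(\hat u,\vp[u])$. By Lemma \ref{lem:alg},
\[
\int_\Omega f(u|\hat u)\,dx\le C\|u-\hat u\|^2\le C\|v-\bar v\|^2\le CI(u).
\]
Finally let $z=(Lu,\lambda)$ and $y\in L^\infty(\Omega;S)$. Using $\vp[u]-\lambda=-f'(\hat u)$ we find
\[
E_z(u)-E_z(y)=\int_\Omega f(u|\hat u)-f(y|\hat u)\,dx-\tfrac12\langle u-y,\W_0(u-y)\rangle .
\]
The last term is at most $\frac\kappa2(\|u-\hat u\|^2+\|y-\hat u\|^2)\le\int_\Omega f(u|\hat u)+f(y|\hat u)\,dx$. Therefore $E(u)-g(z)\le2\int_\Omega f(u|\hat u)\,dx\le CI(u)$.
\end{proof}

\begin{prop}\label{prop:loj}
There are a finite set $\Cr\subset\R$, an exponent $\theta\in(0,\frac12]$ and a constant $C$ such that
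\[
\dist(e,\Cr)^{2-2\theta}\le C\,(e-R(u))\qquad\text{for all }u\in\A\text{ and }E(u)\le e\le\sup_\A E .
\]
In particular $\dist(E(u),\Cr)^{2-2\theta}\le CI(u)$ on all of $\A$, and $E$ takes only finitely many values on the stationary states in $\A$.
\end{prop}
\begin{proof}
\L ojasiewicz's inequality \cite{Lo} states that, for a real analytic function $g$, every point $z_0$ has a neighbourhood on which $|g(z)-g(z_0)|^{1-\theta}\le C|g'(z)|$ with some $\theta\in(0,\frac12]$. Cover the compact set $L(\A)\times B$ by finitely many such neighbourhoods. Let $\Cr$ consist of the values of $g$ at their centres, and let $\theta$ be the smallest exponent. At the point $z$ that realizes $R(u)$, Lemma \ref{lem:g} gives
\[
\dist(R(u),\Cr)^{2-2\theta}\le C|g'(z)|^2\le C\,(e-R(u)).
\]
The claim follows from the triangle inequality, since $e-R(u)$ is bounded and $2-2\theta\ge1$.
\end{proof}

\section{Transient Model}\label{sec:transient}
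In the following definition $\Omega$ may also be $\R^N$.

\begin{definition}[Weak solution]\label{def:weak}
A weakly-$*$ continuous map $u:[0,\infty)\to L^\infty(\Omega;S)$ with $u(0)=\uin$ is a weak solution of \eqref{eq:sys} if the following holds. For all $T>0$ and all bounded open $O\subseteq\Omega$, the function $\vp=\vp[u]$ is bounded on $(0,T)\times O$ and $s,sv\in L^2(0,T;H^1(O))$. Moreover, with $J$ from \eqref{eq:J},
\begin{equation}\label{eq:weak}
\int_\Omega\big(u_i(t_2)-u_i(t_1)\big)\psi\,dx=-\int_{t_1}^{t_2}\!\!\int_\Omega J_i\cdot\nabla\psi\,dx\,dt
\end{equation}
for all $0\le t_1<t_2$, $\psi\in C_c^\infty(\R^N)$ and $i=1,\dots,n$.
\end{definition}

On a bounded domain \eqref{eq:weak} extends to $\psi\in H^1(\Omega)$. So the masses are conserved and $\partial_tu\in L^2(0,T;H^1(\Omega)')$. If in addition $W\in W^{1,1}_{loc}$ and $V$ is locally Lipschitz, then $\nabla\vp$ is bounded. By Lemma \ref{lem:same} the definition then asks for $\sigma,\sigma u\in L^2(0,T;H^1(\Omega))$ and for the original equation. For $A=0$ this is the notion of \cite[Theorem 4.1]{BBP}, which requires $\rho,\sigma u\in L^2(0,T;H^1(\Omega))$, because $\sigma=\sigma\rho+(1-\rho)^{3/2}$.

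\begin{definition}[Dissipative solution]\label{def:diss}
A weak solution on a bounded domain is dissipative if there are a non-increasing function $e$ on $[0,\infty)$ and a constant $C_*\ge0$ such that $e(0)=E(\uin)$, $E(u(t))\le e(t)$ for all $t$, and
\[
I(u(t))\le-e'(t),\qquad e(t)-E(u(t))\le-C_*\,e'(t)\qquad\text{for a.e. }t .
\]
\end{definition}

A dissipative solution satisfies $E(u(t))+\int_0^tI(u)\le E(\uin)$. Any weak solution for which the energy inequality holds between all pairs of times is dissipative, with $e=E(u)$ and $C_*=0$. The extra freedom in $e$ is needed because we obtain only weak convergence of approximate solutions in saturated regions.

\subsection{Existence of weak solutions}
\begin{thm}\label{thm:ex}
Let $\Omega$ be a bounded Lipschitz domain, let $D_i>0$, and assume \textbf{(K)}, \textbf{(V)} and \textbf{(A)}. For every $\uin\in L^\infty(\Omega;S)$ there exists a dissipative solution of \eqref{eq:sys}. The constant $C_*$ depends on $\uin$ only through its mean value.
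\end{thm}

The passage to the limit relies on the following lemma.

\begin{lemma}\label{lem:comp}
Let $O$ be a bounded Lipschitz domain. Let $u^k,u$ with values in $S$ and uniformly bounded $\vp^k,\vp$ be defined on $(0,T)\times O$. Suppose that $u^k(t)\rightharpoonup u(t)$ and $\vp^k(t)\to\vp(t)$ in $L^2(O)$ for every $t$, and that $\int_0^TI_O(u^k,\vp^k)\,dt\le C$. Then $s,sv\in L^2(0,T;H^1(O))$, $J^k\rightharpoonup J$ in $L^2((0,T)\times O)$, and
\[
\int_{t_1}^{t_2}I_O(u,\vp)\,dt\le\liminf_{k\to\infty}\int_{t_1}^{t_2}I_O(u^k,\vp^k)\,dt\qquad\text{for }0\le t_1<t_2\le T.
\]
\end{lemma}
\begin{proof}
Put $I^k(t)=I_O(u^k(t),\vp^k(t))$ and $a_k(t)=\int_O|u_0^k-u_0|+u_0|u^k-u|\,dx$. Fix $t$ and a subsequence along which $I^k(t)$ is bounded. By \eqref{eq:coerc} and Rellich's theorem, $s^k$, $s^kv^k$ and $\vp^k$ converge almost everywhere in $O$ along a further subsequence. Where $\lim s^k>0$, the sequence $v^k$ converges. By Lemma \ref{lem:alg}(b) so does $u^k$, necessarily to its weak limit $u$. Where $\lim s^k=0$ we have $u_0^k\to0$, and therefore $u_0=0$. Hence $a_k(t)\to0$.

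This shows that $a_k\mathbf 1_{\{I^k\le M\}}\to0$ pointwise for each $M$. Since $|\{I^k>M\}|\le C/M$, we obtain $a_k\to0$ in $L^1(0,T)$. Consequently
\[
\sigma^k\,\Psi(u^k,\vp^k)\to\sigma\,\Psi(u,\vp)\qquad\text{boundedly and in measure on }(0,T)\times O
\]
for every continuous $\Psi$. The functions $s$, $sv$ and $u_0u_i$ are of this form, and so are the coefficients of $\nabla s$ and $\nabla(sv_i)$ in $J_i$. By \eqref{eq:coerc}, $s^k$ and $s^kv^k$ converge weakly in $L^2(0,T;H^1(O))$, and thus $J^k\rightharpoonup J$. The last claim holds because the integrated dissipation is the supremum of $\sum_i\iint2J_i\cdot X_i-D_iu_0u_i|X_i|^2$ over bounded fields $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
Let $m$ be the mean value of $\uin$. If $m_0=0$, then $u\equiv\uin$ is a solution with $I=0$. A species with $m_i=0$ can be dropped, and the remaining system again satisfies \textbf{(A)}. So we assume $m\in S^\circ$.

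\textbf{First step: Time discretization.} Let $\tau>0$ and $u^0=\uin$. Given $u^{k-1}\in\A$, we look for $\xi^k\in H^1(\Omega)^n$ and $u^k=U(\xi^k-\vp[u^k])$ such that
\begin{equation}\label{eq:scheme}
\langle u^k-u^{k-1},\psi\rangle+\tau\sum_{i=1}^n\int_\Omega(D_iu_0^ku_i^k+\tau)\nabla\xi_i^k\cdot\nabla\psi_i\,dx=0\qquad\text{for all }\psi\in H^1(\Omega)^n .
\end{equation}
Let $f^*(p)=\max_{y\in S}(p\cdot y-f(y))$, so that $(f^*)'=U$. For $\tilde u\in L^2(\Omega;S)$ consider the strictly convex functional
\[
\xi\mapsto\int_\Omega f^*(\xi-\vp[\tilde u])-\xi\cdot u^{k-1}+\frac\tau2\sum_{i=1}^n(D_i\tilde u_0\tilde u_i+\tau)|\nabla\xi_i|^2\,dx .
\]
Since $m\in S^\circ$, we have $f^*(p)-p\cdot m\ge c|p|-C$. Splitting $\xi$ into its mean $\bar\xi$ and the rest, we see that the functional is at least $c|\bar\xi|+\frac{\tau^2}2\|\nabla\xi\|^2-C\|\nabla\xi\|-C$. So it has a unique minimizer $\xi$, which is bounded in $H^1$ uniformly in $\tilde u$. By Rellich's theorem and the compactness of $\W$, the map $\tilde u\mapsto U(\xi-\vp[\tilde u])$ has relatively compact range in $L^2(\Omega;S)$. It is continuous, since one can pass to the limit in the Euler--Lagrange equation, whose solution is unique. Schauder's theorem yields a solution of \eqref{eq:scheme}, and constant test functions show that $u^k\in\A$.

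We have $v^k=(h')^{-1}(\xi^k)$. Hence $s^k,s^kv^k\in H^1(\Omega)$, and the flux \eqref{eq:J} equals $J_i^k=D_iu_0^ku_i^k\nabla\xi_i^k$. With $I_k=I(u^k)+\tau\|\nabla\xi^k\|^2$, equation \eqref{eq:scheme} gives
\[
\langle\xi^k,u^{k-1}-u^k\rangle=\tau I_k,\qquad\|u^k-u^{k-1}\|_*\le C\tau\sqrt{I_k}.
\]
Inserting this into \eqref{eq:semi}, we obtain
\begin{equation}\label{eq:disc}
E(u^k)+(1-C\tau)\,\tau I_k\le E(u^{k-1}).
\end{equation}

\textbf{Second step: Limit $\tau\to0$.} Let $u^\tau(0)=\uin$ and $u^\tau=u^k$ on $((k-1)\tau,k\tau]$, and define $\xi^\tau$ and $J^\tau$ likewise. For small $\tau$, \eqref{eq:disc} bounds $\sum_k\tau I_k$. Thus $\|u^\tau(t_2)-u^\tau(t_1)\|_*\le C(|t_2-t_1|+\tau)^{1/2}$. By the Arzel\`a--Ascoli argument, a subsequence satisfies $u^\tau(t)\rightharpoonup u(t)$ for all $t$, with $u$ weakly continuous. Then $\vp[u^\tau(t)]\to\vp[u(t)]$ in $L^2$, and Lemma \ref{lem:comp} gives $J^\tau\rightharpoonup J$. The regularizing flux $\tau\nabla\xi^\tau$ is of order $\sqrt\tau$ in $L^2$. Summing \eqref{eq:scheme} and passing to the limit, we see that $u$ is a weak solution with
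\begin{equation}\label{eq:Ibound}
\int_0^\infty I(u)\,dt\le\sup_\A E-\inf_\A E .
\end{equation}

\textbf{Third step: Energy inequalities.} The functions $e^\tau=E(u^\tau)$ are bounded and non-increasing. By Helly's theorem we may assume $e^\tau\to e$ everywhere. Then $e(0)=E(\uin)$ and $E(u(t))\le e(t)$. By \eqref{eq:disc} and Proposition \ref{prop:gap},
\[
(1-C\tau)\int_{t_1+\tau}^{t_2}I(u^\tau)\,dt\le e^\tau(t_1)-e^\tau(t_2),\qquad
\int_{t_1+\tau}^{t_2}e^\tau-R(u^\tau)\,dt\le C_*\big(e^\tau(t_1)-e^\tau(t_2)\big).
\]
Both inequalities pass to the limit, by Lemma \ref{lem:comp} and by the weak continuity of $R$. We use $R(u)\le E(u)$, divide by $t_2-t_1$ and let $t_2\downarrow t_1$. This gives the two inequalities of Definition \ref{def:diss}.
\end{proof}

On the whole space the kernel may grow, and the potential need not confine.

\begin{thm}\label{thm:RN}
Let $\Omega=\R^N$ and assume \textbf{(K)}, \textbf{(V)} and \textbf{(A)}. Suppose that $W=W^1+W^2$, where $W^1\in L^1(\R^N)$ and $W^2$ is locally bounded with $W^2(x)=o(|x|^2)$ at infinity, and that $V_i\ge-C(1+|x|^2)$. Let $\uin\in L^\infty(\R^N;S)$ satisfy $\sum_{i=1}^n\int(1+|x|^2+|V_i|)\uin_i\,dx<\infty$. Then there exists a weak solution. It conserves the masses, and for all $T>0$
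\[
\sup_{t\le T}\int_{\R^N}|x|^2(1-u_0)\,dx+\int_0^TI(u)\,dt<\infty .
\]
\end{thm}

In contrast to \cite[Theorem 4.4]{BBP}, the Sobolev regularity is asserted only locally in space. The finiteness of the initial potential energy is also used in the entropy estimate of that paper.

\begin{proof}
Let $u^k$ be a dissipative solution on the ball $B_k$ with the restricted initial datum, extended by zero. Put $M(t)=\int(1+|x|^2)\sum_{i=1}^nu_i^k\,dx$. The masses are bounded, so the interaction terms in $E$ are bounded in modulus by $CM$. We have $h\le0$, and also $u_i\log u_i\ge-|x|^2u_i-e^{-|x|^2}$ and $u_0\log u_0\ge u_0-1$. Therefore $E(u^k(0))\le C$ and $E(u^k(t))\ge-C(1+M(t))$, and the energy inequality gives
\[
\int_0^tI(u^k)\le C_1(1+M(t)).
\]
Testing with $1+|x|^2$ and using the Cauchy--Schwarz inequality, we get
\[
M(t)\le M(0)+C\int_0^t\sqrt{M\,I(u^k)}\le M(0)+\frac1{2C_1}\int_0^tI(u^k)+C\int_0^tM .
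\]
By Gronwall's lemma, $M$ and $\int_0^tI(u^k)$ are bounded on $[0,T]$ uniformly in $k$. In particular $J^k$ is bounded in $L^2$. By \eqref{eq:weak}, a subsequence converges weakly-$*$ for every $t$ to a weakly-$*$ continuous limit $u$.

The moment bound and the assumptions on $W$ show that $W*u^k(t)\to W*u(t)$ pointwise, with locally uniform bounds. Lemma \ref{lem:comp}, applied on each ball, shows that $u$ is a weak solution. The bounds pass to the limit, and the moment bound prevents loss of mass.
\end{proof}

\subsection{Radially decreasing kernels}
Of the three conditions on $K$ in \cite{BBP}, monotonicity alone is enough to recover the original form of the equation in the interior. This covers, for instance, $K(x)=|x|^{-\alpha}$ for all $0<\alpha<N$.

\begin{prop}\label{prop:radial}
Let $\Omega$ be bounded and $V$ locally Lipschitz, and let each entry of $W$ be a constant multiple of a radially non-increasing locally integrable function. Then every weak solution satisfies $\sigma,\sigma u,\sigma\vp\in L^2(0,T;H^1(O))$ for all $O\Subset\Omega$, and its flux is given by \eqref{eq:Jold}.
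\end{prop}
\begin{proof}
Fix $t$ and a nonnegative $\chi\in C_c^\infty(\Omega)$ with $\chi=1$ on $O$. Put $\zeta=\chi s$ and $\mathcal N=1+\|\nabla s\|+\|\nabla(sv)\|$. Write $[w]_y=w(\cdot+y)-w$, where $|y|$ is smaller than the distance from the support of $\chi$ to $\partial\Omega$. Since $\zeta[v]_y=[\zeta v]_y-v(\cdot+y)[\zeta]_y$, Lemma \ref{lem:alg}(b) gives
\begin{equation}\label{eq:dq}
\|\zeta[u]_y\|\le C_0\|\zeta[\vp]_y\|+C\mathcal N|y| .
\end{equation}
Split each monotone kernel as $K=\min(K,M)+k$ with $k=(K-M)_+$ and $M$ large. The first part is locally of bounded variation and contributes a Lipschitz function to $\vp$. The second has arbitrarily small $L^1$ norm, and
\begin{align*}
\zeta[k*u]_y(x)=k*(\zeta[u]_y)(x)&+\int[k]_y(z)\,\big(\zeta(x)-\zeta(x-z)\big)\,u(x-z)\,dz\\
&+\int k(z+y)\,\big(\zeta(x-z)-\zeta(x-z-y)\big)\,u(x-z)\,dz .
\end{align*}
For the indicator function of a ball $B_r$ one has $\int|z|\,|[\mathbf 1_{B_r}]_y|\,dz\le Cr^N|y|$, as is seen by distinguishing $|y|\le r$ and $|y|>r$. The layer cake formula gives $\int|z|\,|[k]_y|\,dz\le C\|k\|_{L^1}|y|$. So the two integrals have $L^2$ norm at most $C\|\nabla\zeta\|\,|y|$. For large $M$ we obtain
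\[
\|\zeta[\vp]_y\|\le\frac1{2C_0}\|\zeta[u]_y\|+C\mathcal N|y| .
\]
Together with \eqref{eq:dq} this yields $\|\zeta[\vp]_y\|\le C\mathcal N|y|$. Hence $\|\nabla(\zeta\vp)\|\le C\mathcal N$, and Lemma \ref{lem:same} applies on $O$.
\end{proof}

\subsection{Measure kernels and the convexity threshold}
\begin{cor}\label{cor:meas}
Let $\Omega$ be bounded and assume \textbf{(V)}. Let $\mu$ be a finite matrix valued measure with $\mu(-\,\cdot)=\mu^T$ whose Fourier transform tends to a matrix $A$ at infinity, and put $W=\mu-A\delta_0$. If $f$ is convex, then \eqref{eq:sys} has a weak solution for every $\uin\in L^\infty(\Omega;S)$.
\end{cor}
\begin{proof}
The operator $\W$ is symmetric and bounded on $L^\infty(\Omega)$. It is compact on $L^2(\Omega)$, because its symbol vanishes at infinity. Assume first \textbf{(A)}. If $\Pi$ is the orthogonal projection onto polynomials of sufficiently high degree, then $\W-\Pi\W\Pi$ has norm at most $\kappa/2$ on $L^2$. So \eqref{eq:semi} holds. The first two steps in the proof of Theorem \ref{thm:ex} use no further property of $\W$, and they give a weak solution satisfying \eqref{eq:Ibound}.

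If $f$ is merely convex, then $(1-\delta)A$ satisfies \textbf{(A)} for $0<\delta<1$. The corresponding solutions $u^\delta$ satisfy \eqref{eq:Ibound} uniformly, so a subsequence converges weakly for every $t$. We apply Lemma \ref{lem:comp} with the matrix $A$ and $\vp^\delta=\vp[u^\delta]-\delta Au^\delta$. Its proof uses \textbf{(A)} only through the continuity of the inverse of $\Lambda(u)=T_{Au}u$. As $S$ is compact, it suffices to show that $\Lambda$ is injective.

Suppose $\Lambda(u)=\Lambda(\tilde u)$ with $u\ne\tilde u$. Then both points lie in the same relatively open face of $S$, and the derivatives of $f$ along this face agree at them. By convexity $f$ is affine between $u$ and $\tilde u$, and by analyticity it is affine on the whole chord of the face through these points. This is impossible, since the second derivative of $f$ along the chord blows up at its endpoints.
\end{proof}

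The corollary includes, for example, the surface measure of a sphere if $N\ge2$. We now show what happens beyond convexity. Take $n=1$, $D_1=1$, $W=0$ and $V=0$. Up to a rescaling of time this is \eqref{eq:rb} with $K=\delta_0$, $b\equiv0$ and $A=c_{11}/\eps$. The equation becomes
\begin{equation}\label{eq:fb}
\partial_tu=\nabla\cdot(a(u)\nabla u),\qquad a(u)=1+Au(1-u),
\end{equation}
and $f$ is convex exactly if $A\ge-4$. The following statement is in the spirit of known non-existence results for forward--backward equations, cf.\ \cite{KK}.

\begin{prop}\label{prop:non}
Let $A<-4$ and let $(\alpha,\beta)$ be the interval on which $a<0$. Suppose that $\uin$ takes exactly two values, both in $[\alpha,\beta]$ and each on a set of positive measure. Then there is no $T>0$ for which \eqref{eq:fb} with no-flux conditions has a weak solution $u\in L^2(0,T;H^1(\Omega))$ with values in $[0,1]$.
\end{prop}
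\begin{proof}
Such a solution lies in $C([0,T];L^2(\Omega))$. Testing with $(u-\beta)_+$ and $-(\alpha-u)_+$ shows that $u$ stays in $[\alpha,\beta]$. So $\partial_tu=-\Delta G(u)$, where $G'=-a$ and $G$ is strictly increasing on $[\alpha,\beta]$. Let $\|y\|_{-1}=\|\nabla(-\Delta)^{-1}y\|$ for $y$ with mean zero, with the Neumann Laplacian. Then
\[
\frac12\frac d{dt}\|u(t+\delta)-u(t)\|_{-1}^2=\big\langle G(u(t+\delta))-G(u(t)),\,u(t+\delta)-u(t)\big\rangle\ge0 .
\]
Dividing by $\delta^2$ and letting $\delta\to0$, we see that $\|\partial_tu\|_{-1}=\|\nabla G(u)\|$ is non-decreasing outside a null set of times. Letting $t\to0$ gives $G(\uin)\in H^1(\Omega)$. On a connected domain this is impossible for a function that takes exactly two values.
\end{proof}

\section{Large Time Behaviour}\label{sec:large}
We return to a bounded domain and to \textbf{(K)}, \textbf{(V)} and \textbf{(A)}. As before, the case $m\notin S^\circ$ is trivial or reduces to fewer species.

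\begin{thm}\label{thm:conv}
Let $m\in S^\circ$, and let $\theta\in(0,\frac12]$ be the exponent of Proposition \ref{prop:loj}. For every dissipative solution with $\uin\in\A$ there is a stationary state $u^\infty\in\A$ such that, for all $t\ge0$,
\[
\|u(t)-u^\infty\|\le\begin{cases}C\,(1+t)^{-\theta/(1-2\theta)}&\text{if }\theta<\frac12,\\ C\,e^{-ct}&\text{if }\theta=\frac12,\end{cases}
\]
where $C,c>0$ may depend on the solution. Moreover, $\int_0^\infty\|\partial_tu\|_*\,dt$ is bounded by a constant that depends on the solution only through $m$ and $C_*$.
\end{thm}
\begin{proof}
\textbf{First step: Finite length.} By Definition \ref{def:diss} and Propositions \ref{prop:gap} and \ref{prop:loj}, for almost every $t$,
\begin{equation}\label{eq:ode}
c\,\dist(e(t),\Cr)^{2-2\theta}\le e(t)-R(u(t))\le-Ce'(t).
\end{equation}
The function $e$ decreases to a finite limit $e_\infty$. Almost everywhere on $\{e\in\Cr\}$ we have $e'=0$. Elsewhere \eqref{eq:ode} gives $\sqrt{-e'}\le-Ce'\dist(e,\Cr)^{\theta-1}$. Since $\|\partial_tu\|_*\le C\sqrt{I(u)}\le C\sqrt{-e'}$ and $\Cr$ is finite,
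\begin{equation}\label{eq:length}
\int_t^\infty\|\partial_tu\|_*\le C\int_{e_\infty}^{e(t)}\dist(y,\Cr)^{\theta-1}\,dy\le C\,(e(t)-e_\infty)^\theta .
\end{equation}
This proves the last assertion. It also shows that $u(t)$ converges in $H^1(\Omega)'$, and hence weakly in $L^2$, to some $u^\infty\in\A$.

\textbf{Second step: Identification of the limit.} Choose $t_k\to\infty$ such that \eqref{eq:ode} holds at $t_k$ and $e'(t_k)\to0$. Then $e_\infty\in\Cr$, and $R(u^\infty)=e_\infty$ by weak continuity. By lower semicontinuity,
\[
E(u^\infty)\le e_\infty=R(u^\infty)\le E(u^\infty).
\]
So $E(u^\infty)=e_\infty$, and $u^\infty$ is a stationary state by Lemma \ref{lem:g}.

\textbf{Third step: Strong convergence and rate.} We apply \eqref{eq:semi} with $\tilde u=u^\infty$. The linear term vanishes, because $\tilde\xi$ is constant and the masses agree. With \eqref{eq:length} we obtain
\[
\|u(t)-u^\infty\|^2\le C\,(e(t)-e_\infty)+C\|u(t)-u^\infty\|_*^2\le C\,(e(t)-e_\infty)^{2\theta}.
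\]
For large $t$ we have $\dist(e,\Cr)=e-e_\infty$, so that $e'\le-c\,(e-e_\infty)^{2-2\theta}$ almost everywhere. This inequality can be integrated because $e$ is non-increasing. It gives $e-e_\infty\le Ct^{-1/(1-2\theta)}$ for $\theta<\frac12$ and exponential decay for $\theta=\frac12$.
\end{proof}

For the kernels of \cite{BBP} no selection of solutions is necessary.

\begin{prop}[Energy identity]\label{prop:id}
Assume in addition that $W\in W^{1,1}_{loc}(\R^N)$ and that $V$ is locally Lipschitz. Then every weak solution satisfies
\[
E(u(t_2))+\int_{t_1}^{t_2}I(u)\,dt=E(u(t_1))\qquad\text{for all }0\le t_1<t_2 .
\]
\end{prop}
\begin{proof}
By Lemma \ref{lem:same} we have $\sigma,\sigma u\in L^2(0,T;H^1(\Omega))$ and $J_i=\sigma P_i$, where
\[
P_i=D_i(X_i+u_iY_i),\qquad X_i=\sigma\nabla u_i,\qquad Y_i=-2\nabla\sigma+\sigma\nabla\Phi_i
\]
all lie in $L^2((0,T)\times\Omega)$.

\textbf{First step: Chain rule.} We claim that, for $\eta$ of class $C^2$ near $S$,
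\begin{equation}\label{eq:eta}
\int_\Omega\eta(u(t_1))-\eta(u(t_2))\,dx=\sum_{i=1}^n\int_{t_1}^{t_2}\!\!\int_\Omega P_i\cdot\sigma\nabla\big(\partial_i\eta(u)\big)\,dx\,dt .
\end{equation}
Take a maximal $\delta$-separated set $\{x_a\}$ in $\Omega$, and normalize the functions $(2\delta-|x-x_a|)_+$ to a partition of unity $\{\chi_a\}$ on $\Omega$. The supports have bounded overlap and $|\nabla\chi_a|\le C/\delta$. Moreover $\int_\Omega\chi_a\ge c\delta^N$, since $\Omega$ is Lipschitz. The averages $\bar u^a=\int_\Omega\chi_au/\int_\Omega\chi_a$ are absolutely continuous in time, and \eqref{eq:weak} gives
\[
\frac d{dt}\int_\Omega\sum_a\chi_a\,\eta(\bar u^a)\,dx=-\sum_{i=1}^n\int_\Omega P_i\cdot\sigma\nabla w_i^\delta\,dx,\qquad w^\delta=\sum_a\chi_a\,\eta'(\bar u^a).
\]
Since $\sum_a\nabla\chi_a=0$, we may replace $\eta'(\bar u^a)$ by $\eta'(\bar u^a)-\eta'(u(x))$ in $\nabla w^\delta(x)$. We also have $\sigma(x)|u(y)-u(x)|\le|(\sigma u)(y)-(\sigma u)(x)|+|\sigma(y)-\sigma(x)|$. Hence
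\[
\sigma(x)|\nabla w^\delta(x)|\le\frac C{\delta^{N+1}}\int_{\Omega\cap B_{4\delta}(x)}|(\sigma u)(y)-(\sigma u)(x)|+|\sigma(y)-\sigma(x)|\,dy .
\]
Extending $\sigma$ and $\sigma u$ to $H^1(\R^N)$, we see that $\sigma\nabla w^\delta$ is bounded in $L^2((0,T)\times\Omega)$. For each $t$, Lebesgue's differentiation theorem gives $w^\delta\to\eta'(u)$ and $\sum_a\chi_a\eta(\bar u^a)\to\eta(u)$ boundedly almost everywhere. Therefore $\sigma\nabla w^\delta=\nabla(\sigma w^\delta)-w^\delta\nabla\sigma$ converges weakly to $\sigma\nabla\eta'(u)$, and \eqref{eq:eta} follows.

\textbf{Second step: Passage to the energy.} Let $F(u)=\frac12\langle u,\W u\rangle+\langle V,u\rangle$. By symmetry, $F(u)-F(\tilde u)=\frac12\langle u-\tilde u,\vp[u]+\vp[\tilde u]\rangle$. Convolution with $\nabla W$ is compact on $L^2(\Omega)$, so $t\mapsto\vp[u(t)]$ is continuous in $H^1(\Omega)$. Summing over finer and finer partitions of $[t_1,t_2]$ and using \eqref{eq:weak}, we get
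\[
F(u(t_1))-F(u(t_2))=\sum_{i=1}^n\int_{t_1}^{t_2}\!\!\int_\Omega P_i\cdot\sigma\nabla\vp_i\,dx\,dt .
\]
We add this to \eqref{eq:eta} with $\eta(u)=\sum_{i=0}^n(u_i+\delta)\log(u_i+\delta)+\frac12u\cdot Au$. As $\delta\to0$, the left-hand side tends to $E(u(t_1))-E(u(t_2))$. The $i$-th integrand on the right is
\[
D_i\,(X_i+u_iY_i)\cdot\Big(\frac{X_i}{u_i+\delta}-\frac{2u_0}{u_0+\delta}\nabla\sigma+\sigma\nabla\Phi_i\Big).
\]
It is the sum of $D_i|X_i|^2/(u_i+\delta)$, which increases as $\delta\downarrow0$, and of terms with an integrable majorant. It vanishes almost everywhere on $\{u_0u_i=0\}$. Elsewhere it tends to $D_i|X_i+u_iY_i|^2/u_i=|J_i|^2/(D_iu_0u_i)$. Monotone and dominated convergence finish the proof.
\end{proof}

\begin{cor}\label{cor:all}
Consider \eqref{eq:rb} on a bounded Lipschitz domain under the assumptions of \cite[Theorem 4.1]{BBP}, with arbitrary $\eps,D>0$. Every weak solution on a finite time interval can be continued to $[0,\infty)$. Every weak solution on $[0,\infty)$ converges in $L^2(\Omega)$, at the rate of Theorem \ref{thm:conv}, to a single pair $(r_\infty,b_\infty)$ for which both
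\[
\eps\log\frac{r_\infty}{1-\rho_\infty}+c_{11}K*r_\infty-K*b_\infty+V\quad\text{and}\quad\eps\log\frac{b_\infty}{1-\rho_\infty}+c_{22}K*b_\infty-K*r_\infty+V
\]
are constant.
\end{cor}
\begin{proof}
The continuation is provided by Theorem \ref{thm:ex}. By Proposition \ref{prop:id} every global weak solution is dissipative with $C_*=0$, so Theorem \ref{thm:conv} applies.
\end{proof}

\section{Outlook: Open Questions}\label{sec:outlook}
We have not addressed uniqueness. For merely integrable kernels we also do not know whether every weak solution is dissipative, since the proof of Proposition \ref{prop:id} uses $\nabla\vp$.

Convergence is proved only on bounded domains, and only for kernels that are integrable up to a Dirac mass satisfying \textbf{(A)}. On $\R^N$ a substitute for the Poincar\'e inequality in Proposition \ref{prop:gap} would be needed.

Finally, the picture for measure kernels is not complete. Corollary \ref{cor:meas} leaves out measures whose Fourier transform has no limit at infinity, such as $\delta_a+\delta_{-a}$. Proposition \ref{prop:non} concerns the Sobolev class of \cite{BBP}. For nonconvex $f$ that class is smaller than the one of Definition \ref{def:weak}, and solutions that jump between phases are not excluded.

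\end{document}
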